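\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{E_K}
\newcommand{\Real}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde\Lambda}
\DeclareMathOperator{\med}{med}
\begin{document}

\title{Reebless foliations on all surgeries of the $(-2,3,7)$-pretzel knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(p,q)$-Dehn surgery on the $(-2,3,7)$-pretzel knot has a Reebless foliation, transversely orientable or not, if and only if $p/q<9$, $|p-18q|=2$, or $p/q=37/2$. It has a transversely orientable essential lamination if and only if $p/q<9$ or $p/q\in\{16,37/2,20\}$. If $p/q<9$ and $p\ne0$, all its Reebless foliations are $\Real$-covered.
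\end{abstract}
\maketitle

\section{Introduction}

A Reebless foliation of a closed irreducible 3-manifold is an essential lamination, and a closed manifold with an essential lamination is covered by $\Real^3$ \cite{GO}. The converse fails even for hyperbolic manifolds. By studying the action of $\pi_1$ on the leaf space, Roberts, Shareshian and Stein \cite{RSS} found examples with no Reebless foliation, and Fenley \cite{Fe} found examples with no essential lamination.

Let $\E$ be the exterior of the $(-2,3,7)$-pretzel knot and $\E(p/q)$ its Dehn filling, with $p,q$ coprime and $q>0$. The knot is hyperbolic and fibered of genus 5. Its exterior contains no closed essential surface, and its boundary slopes are $0,16,37/2,20$ \cite{HO,Oe}. The last three fillings are toroidal, and the fillings $17,18,19$ have finite fundamental group (see \cite[\S1]{Ju}).

Jun \cite{Ju} proved that $\E(p/q)$ has neither a Reebless foliation nor a transversely oriented essential lamination if $p/q>18$, $p$ is odd and $p/q\ne37/2$. Since then, transversely orientable \emph{taut foliations} have been ruled out for $p/q\ge9$ by Floer homology \cite{KMOS,Bo,KR}, and constructed for all $p/q<9$ by Krishna \cite{Kr}. Nie \cite{Ni} showed that $\pi_1(\E(p/q))$ is not left-orderable for $p/q\ge9$. For $p/q<9$, Zhao \cite{Zh} gave a family of foliations, each of which is $\Real$-covered or has one-sided branching, and at least one of which is $\Real$-covered. These results decide the existence of Reebless foliations when $p$ is odd. They say nothing about the foliations without transverse orientation that can occur when $p$ is even. We settle every slope.

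\begin{thm}[\textbf{Main Theorem}]\label{main}
$\E(p/q)$ admits a Reebless foliation if and only if $p/q<9$, $|p-18q|=2$, or $p/q=37/2$.
\end{thm}

The nonexistence comes from a description of the foliations that do occur.

\begin{thm}\label{rigid}
Let $p/q\notin\{0,16,37/2,20\}$ and let $\mathcal F$ be a Reebless foliation of $\E(p/q)$. If $\mathcal F$ is transversely orientable, then it is $\Real$-covered and $p/q<9$. If it is not, then $|p-18q|=2$.
\end{thm}

In particular, one-sided branching never occurs in Zhao's family for this knot when $p\neq0$. We also obtain the optimal form of Jun's theorem on laminations. It does not follow from the Floer-theoretic obstruction, since a lamination need not extend to a taut foliation.

\begin{thm}\label{lam}
$\E(p/q)$ contains a transversely orientable essential lamination if and only if $p/q<9$ or $p/q\in\{16,37/2,20\}$.
\end{thm}

Most of the existence statements are known. For $p/q<9$ use \cite{Kr}. Jun \cite[Lemma 1.2]{Ju} gives a Reebless foliation of $\E(37/2)$, and an incompressible torus is a transversely orientable essential lamination. The next lemma follows quickly from known constructions.

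\begin{lem}\label{exist}
If $|p-18q|=2$, then $\E(p/q)$ has a Reebless foliation. If $p/q\notin\{17,18,19\}$, it has an essential lamination.
\end{lem}

\begin{proof}
The suspended stable lamination of a pseudo-Anosov map stays essential after Dehn filling if each filling slope meets the degeneracy locus at least twice \cite{GO}. For the fibration of $\E$, this locus is one curve of slope 18 \cite[\S1]{Ju}. The fiber thus has 18 boundary prongs and, having genus 5, no interior singularity. So for $|p-18q|\ge2$ we get an essential lamination whose complement is a bundle of ideal $|p-18q|$-gons. A bundle of bigons is an $I$-bundle, and foliating it gives a foliation without compact leaves.

It remains to find a lamination when $q\ge2$. Let $W$ be the exterior of the 3-chain link, with the slope coordinates of \cite{MP}. Its cusps can be permuted preserving these coordinates. The prong counts in \cite[\S3]{KT} show that the suspension flow of a fibered face of $W$ has connected degeneracy loci of slopes $\infty,\infty,-2$. Now $\E=W(-3/2,-8/3)$ by \cite[Remark 4.35]{KT}, and these two slopes meet $\infty$ two and three times. Also $W(-3/2,-8/3,-2)=S^3$ by \cite[Theorem 1.3]{MP}, so the third locus is the meridian of the knot \cite{GL}. The slope $p/q$ meets it $q$ times.
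\end{proof}

\begin{cor}
$\E(p/q)$ has an essential lamination but no Reebless foliation exactly when $p/q\ge9$, $|p-18q|\ne2$ and $p/q\notin\{17,18,37/2,19\}$.
\end{cor}

Two side remarks in \cite[\S1]{Ju}, neither of which is needed for Jun's theorems, have to be corrected. The first says that for even $p$ the polygon bundle above can be filled with monkey saddles. Its monodromy permutes the sides transitively, so it exchanges the rising and falling sides of a saddle. The construction works in the double cover, but by Theorem \ref{main} there is no Reebless foliation downstairs if $p/q\ge9$ and $|p-18q|\ge4$. The second says that every essential lamination in $\E(37/2)$ has a torus leaf. The lamination just obtained from $W$ has no compact leaf.

Our proof starts from the method of \cite{RSS,Fe,Ju}. We take from these papers the use of local axes, the counting of changes of orientation along a path, and Jun's relation \eqref{R2}. We organize the argument differently, by mapping the vertices of an ideal triangulation of $\E$ equivariantly to the leaf space. Each tetrahedron then receives a quadrilateral type, as in spun-normal surface theory \cite{Ti}, and only a few cases remain. For even $p$ one case survives. It is modeled on the splitting sequence of a veering triangulation \cite{Ag}, and we treat it by a homological argument in a cover of the manifold.

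Section \ref{sec:group} describes the group and the triangulation, and Section \ref{sec:action} the tree on which the group acts. Section \ref{sec:real} treats the $\Real$-covered case. Sections \ref{sec:spun} and \ref{sec:straight} treat the other cases.

\section{Fundamental group}\label{sec:group}

We use the presentation, meridian and longitude of \cite[\S2]{Ju}:
\[
G=\pi_1(\E)=\langle a,b\mid a^2ba^2b^2a^{-1}b^2\rangle,\qquad m=a^{-1}b^{-2},\quad l=ab^{-1}a^2m^{-18}.
\]
Put $d=ab^{-1}a^2=lm^{18}$ and $P=\langle m,d\rangle\cong\Z^2$. Then $a$ and $d$ generate $G$. In homology $a=5m$ and $d=18m$. We have
\begin{align}
a^2ma^2&=da^{-3}d,\label{R1}\\
a^3d^{-1}a^3&=ma^2m,\label{R2}\\
a^2d^{-1}ma^2&=m^{-1}am^{-1}.\label{R3}
\end{align}
Both sides of \eqref{R1} equal $ab^{-2}a^2$, and both sides of \eqref{R2} equal $aba^2$. For \eqref{R3}, multiply \eqref{R2} on the left by $d^{-1}$ and use \eqref{R1}.

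Put $n=p-18q$. The image of $P$ in $\pi_1(\E(p/q))$ is generated by the core $k$ of the filling, and there
\[
m=k^q,\qquad d=k^{-n}.
\]

All our actions are on the left. In $G/P$ let $v_i=a^iP$, $y=mv_2$ and $z=dv_{-2}$. By \eqref{R1}--\eqref{R3}, the elements $\psi=a^3d^{-1}$ and $\phi=ma^2d^{-1}$ act as follows:
\[
\psi:\ v_0\mapsto v_3\mapsto y,\quad v_2\mapsto z\mapsto v_1;\qquad
\phi:\ z\mapsto v_0\mapsto y\mapsto v_1,\quad v_3\mapsto v_{-2}.
\]
The next lemma writes the SnapPea census triangulation of $\E$ in these terms.

\begin{lem}
The $G$-translates of
\[
A=[v_0,v_3,v_2,v_1],\qquad B=[v_0,z,y,v_3],\qquad C=[v_0,v_3,y,v_1]
\]
are the tetrahedra of an invariant ideal triangulation $X$ of the universal cover of $\E$.
\end{lem}

\begin{proof}
Glue $A$ and $B$ to $C$ along the common faces, and pair the other faces by
\[
v_0v_1v_2\xrightarrow{a}v_1v_2v_3,\quad v_0v_2v_3\xrightarrow{\psi}v_3zy,\quad
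v_0zv_3\xrightarrow{\psi'}v_3v_1y,\quad v_0zy\xrightarrow{\phi}yv_0v_1 .
\]
The chain $B+C-A$ is a cycle, and there are three edges and one vertex. So truncating the vertex gives a compact orientable 3-manifold $Y$ bounded by a torus. The edges give the relations $\psi'=\psi$, $\phi\psi a^2=1$ and $\phi^2\psi^{-1}a=\psi^2$. Eliminating $\phi$ and putting $\psi=aba^{-1}$ yields the presentation of $G$. The cosets label the vertices equivariantly, so this isomorphism takes the peripheral subgroup into $P$. Since $G$ is freely indecomposable and not cyclic, $Y$ is irreducible (by the Poincar\'e conjecture) with incompressible boundary. By Waldhausen \cite{Wa}, the isomorphism is induced by a homeomorphism $Y\to\E$.
\end{proof}

The edges at $v_0$ are the $t[v_0,v_i]$ with $t\in P$ and $i=\pm1,\pm2,\pm3$. Call $|i|$ the \emph{class} of such an edge and of its translates. A \emph{corner} $(u,u')$ is a triangle $[v_0,u,u']$ with the distinguished vertex $v_0$. There are 18 corners modulo $P$. Each row of Table \ref{t1} lists the three corners of one $G$-orbit of triangles.

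\begin{table}[ht]
\[
\begin{array}{lll|l|c}
c_1=(v_{-1},v_1)&c_2=(v_1,v_2)&c_3=(v_{-1},v_{-2})&a,\ a^{-1}&2,1,1\\
c_4=(v_1,v_{-2})&c_5=(v_{-1},v_{-3})&c_6=(v_2,v_3)&a^{-1},\ a^2&3,2,1\\
c_7=(v_{-1},v_2)&c_8=(v_1,v_3)&c_9=(v_{-2},v_{-3})&a,\ a^{-2}&3,2,1\\
c_{10}=(dv_{-3},v_3)&c_{11}=(mv_2,v_3)&c_{12}=(m^{-1}v_{-2},v_{-3})&\psi,\ a^{-3}&2,3,3\\
c_{13}=(v_{-2},mv_2)&c_{14}=(dv_{-2},v_3)&c_{15}=(v_2,dv_{-3})&\phi^{-1},\ a^2&3,2,2\\
c_{16}=(dv_{-2},mv_2)&c_{17}=(v_1,mv_2)&c_{18}=(v_{-1},m^{-1}v_{-2})&\phi,\ a^{-1}\phi&1,2,2
\end{array}
\]
\caption{The corners, the elements carrying the first triangle of the row to the other two, and the classes of the opposite sides.}\label{t1}
\end{table}

For $j=1,2,3$, the \emph{$j$-th pairing} of a tetrahedron $[u_0,u_1,u_2,u_3]$ separates $u_0,u_j$ from the other two vertices. In Table \ref{t2}, an element $g$ moves one vertex of a tetrahedron to $v_0$. We list the partners of that vertex in the three pairings, moved by $g$. We then list the corners obtained by omitting the first, second and third partner.

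\begin{table}[ht]
\[
\begin{array}{c|l|l|l}
 &g&\text{partners}&\text{corners}\\ \hline
A&1&v_3,\ v_2,\ v_1&c_2,\ c_8,\ c_6\\
 &a^{-1}&v_1,\ v_2,\ v_{-1}&c_7,\ c_1,\ c_2\\
 &a^{-2}&v_{-1},\ v_{-2},\ v_1&c_4,\ c_1,\ c_3\\
 &a^{-3}&v_{-3},\ v_{-2},\ v_{-1}&c_3,\ c_5,\ c_9\\ \hline
B&1&dv_{-2},\ mv_2,\ v_3&c_{11},\ c_{14},\ c_{16}\\
 &\phi&mv_2,\ v_{-2},\ v_1&c_4,\ c_{17},\ c_{13}\\
 &a^{-3}\psi^{-1}&v_{-3},\ m^{-1}v_{-2},\ v_{-1}&c_{18},\ c_5,\ c_{12}\\
 &\psi^{-1}&v_3,\ v_2,\ dv_{-3}&c_{15},\ c_{10},\ c_6\\ \hline
C&1&v_3,\ mv_2,\ v_1&c_{17},\ c_8,\ c_{11}\\
 &a^{-1}&m^{-1}v_{-2},\ v_2,\ v_{-1}&c_7,\ c_{18},\ m^{-1}c_{13}\\
 &a^{-3}\psi^{-1}&d^{-1}v_2,\ m^{-1}v_{-2},\ v_{-3}&c_{12},\ d^{-1}c_{15},\ (md)^{-1}c_{16}\\
 &a^{-3}&v_{-3},\ v_{-2},\ d^{-1}v_3&d^{-1}c_{14},\ d^{-1}c_{10},\ c_9
\end{array}
\]
\caption{The link of $v_0$ modulo $P$.}\label{t2}
\end{table}

Replacing $a,m,d,k$ by their inverses preserves \eqref{R1}--\eqref{R3}. By Table \ref{t2}, it replaces $A,B,C$ by translates of $A,C,B$ and keeps the numbering of the pairings. We call this \emph{the symmetry}.

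\section{Group action on the leaf space}\label{sec:action}

Let $\Lambda$ be an essential lamination in a closed orientable 3-manifold $M$. Let $\Gamma=\pi_1(M)$, and let $\tL$ be the lift of $\Lambda$ to the universal cover $\tM$. By \cite{GO}, $\tM\cong\Real^3$, the leaves of $\tL$ are properly embedded planes, and $M$ is covered by charts whose lifts meet each leaf of $\tL$ in at most one plaque. We complete the leaf space to a tree by the standard half-space construction (see \cite{Ro}).

A \emph{half-space} is an open or closed side of a leaf of $\tL$. Since leaves are disjoint,
\begin{equation}\label{nest}
\text{two half-spaces are nested if they meet and their complements meet.}
\end{equation}
A \emph{point} $\xi$ of the tree $\T$ is a choice of one half-space from each complementary pair, such that any two chosen half-spaces meet. We say that the chosen half-spaces \emph{contain} $\xi$ and the others \emph{miss} $\xi$. Each point of $\tM$, and each leaf, determines a point of $\T$.

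Let $\HH(\xi,\eta)$ be the set of half-spaces that miss $\xi$ and contain $\eta$. It is a chain by \eqref{nest}. The \emph{segment} $[\xi,\eta]$ consists of the points that agree with $\xi$ and $\eta$ wherever these two agree. Its points correspond to the cuts of the chain, so it is a complete totally ordered set. The \emph{median} $\med(\xi,\eta,\zeta)$ is defined by majority vote and lies on all three segments.

Given a base point $\xi$, write $\eta\le\zeta$ if $\HH(\xi,\eta)\subset\HH(\xi,\zeta)$, that is, if $\eta\in[\xi,\zeta]$. The point $\eta\wedge\zeta=\med(\xi,\eta,\zeta)$ corresponds to the intersection of the two chains. The relation $\eta\wedge\zeta\ne\xi$ is an equivalence relation on $\T\setminus\{\xi\}$, whose classes are the \emph{directions} at $\xi$. A point with at least two directions is \emph{inner}.

A half-space \emph{belongs to} a direction $D$ if it misses $\xi$ and contains a point of $D$. By \eqref{nest}, two half-spaces belonging to $D$ lie in a third, and half-spaces belonging to different directions are disjoint. Let $U_D\subset\tM$ be the union of those belonging to $D$.

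\begin{lem}\label{fix}
Let $g\in\Gamma$, $\eta\in\T$ and $w=\med(g^{-1}\eta,\eta,g\eta)$, so that $w,gw\in[\eta,g\eta]$.
\begin{enumerate}
\item[(i)] If $w\in[\eta,gw]$, then either $gw=w$, or $g$ fixes two points $\xi^-\neq\xi^+$ such that $\HH(\xi^-,\xi^+)$ is the concatenation of the chains $\HH(g^jw,g^{j+1}w)$, $j\in\Z$.
\item[(ii)] Otherwise $g$ fixes a point $o$ strictly between $\eta$ and $g\eta$, and exchanges the directions of $\eta$ and $g\eta$ at $o$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $g^{\pm1}w\in[w,g^{\pm1}\eta]$, so $w\in[g^{-1}w,gw]$. If $gw\ne w$, the chains concatenate by \eqref{nest}. Then the choice made by $g^jw$ in each complementary pair is eventually constant as $j\to\pm\infty$. This defines $\xi^\pm$.

(ii) Both $gw$ and $g^{-1}w$ lie in $[\eta,w)$. So $[hw,w]\subset[h^{-1}w,w]$ for $h=g$ or for $h=g^{-1}$. The map $H\mapsto H^*=h(\tM\setminus H)$ reverses inclusion and sends $\HH(h^{-1}w,w)$ onto its subchain $\HH(hw,w)$. Exactly one of $H,H^*$ is open, so $H\ne H^*$. The set of all $H$ with $H\supset H^*$ is closed upward and contains exactly one member of each pair $H,H^*$. This cut is therefore a point $o$ strictly between $hw$ and $w$ which is fixed by $h$, and $h$ exchanges its two sides.
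\end{proof}

\begin{lem}\label{global}
Suppose $\Lambda$ has no compact leaf. Then the closure of every half-space lies in the interior of one of its translates, and $\Gamma$ fixes no inner point.
\end{lem}

\begin{proof}
A noncompact leaf meets some chart in infinitely many plaques. So three translates of a given half-space are bounded by distinct leaves crossing one lifted chart. Two of them face the same way, which proves the first claim.

Let $\Gamma$ fix $\xi$. By the first claim, each $U_D$ at $\xi$ is open. These sets cover $\tL$, because every leaf has an open side missing $\xi$. The frontier of $U_D$ lies in $\tL$ and meets no $U_{D'}$, so it is empty. Hence $U_D=\tM$, and there is only one direction.
\end{proof}

Suppose now that $\Lambda$ is transversely oriented or is a foliation. Then $\tL$ has a transverse orientation, which each $g\in\Gamma$ multiplies by a sign $\chi(g)$. The homomorphism $\chi$ is nontrivial exactly when $\Lambda$ is a foliation that is not transversely orientable. Give a half-space the sign $+$ if the orientation points into it, and $-$ otherwise. Let $\sigma(\xi,\eta)$ be the number of sign changes along $\HH(\xi,\eta)$. It is symmetric and $\Gamma$-invariant, and plays the role of the function $d$ of \cite{RSS,Ju}.

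\begin{lem}\label{sigma}
If $\xi,\eta$ are inner, then $\sigma(\xi,\eta)$ is finite. If $\Lambda$ is a foliation and $L\neq L'$ are leaves with $\sigma(L,L')=0$, then a transversal joins $L$ to $L'$.
\end{lem}

\begin{proof}
Choose $u\in\tM$ in a half-space belonging to a direction at $\xi$ other than that of $\eta$, and choose $u'$ likewise at $\eta$. Then $\HH(\xi,\eta)\subset\HH(u,u')$. Join $u$ to $u'$ by finitely many points $u_j$, with consecutive ones in a common lifted chart. Each $\HH(u_j,u_{j+1})$ has constant sign and meets $\HH(u,u')$ in an interval, and these intervals cover $\HH(u,u')$.

For a foliation, the geodesic spine from $L$ to $L'$ is a finite union of closed intervals whose consecutive endpoints are nonseparated leaves \cite[\S3]{Ju}. Each nonseparated pair causes a sign change. So the spine is a single interval, which lifts to a transversal.
\end{proof}

By the same finiteness, all sufficiently large half-spaces belonging to a direction $D$ at an inner point have one sign. We call it the \emph{sign of $D$}. The sign of $gD$ is $\chi(g)$ times that of $D$. If $\eta$ lies strictly between inner points $\xi$ and $\zeta$, call it a \emph{switch} of $[\xi,\zeta]$ when the directions of $\xi$ and $\zeta$ at $\eta$ have the same sign. Then $\sigma$ counts switches, and
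\begin{equation}\label{add}
\sigma(\xi,\zeta)=\sigma(\xi,\eta)+\sigma(\eta,\zeta)+
\begin{cases}1&\text{if $\eta$ is a switch,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{$\Real$-covered foliation}\label{sec:real}

From now on $M=\E(p/q)$ with $p/q\notin\{0,16,37/2,20\}$, and $\Lambda$ is an essential lamination in $M$ which is transversely oriented or is a foliation. Then $M$ is not Haken, so $\Lambda$ has no compact leaf. Also $H_1(M)$ is finite, and $n\ne0$ because $\Gamma$ is infinite. By homology, $\chi(d)=1$, and $\chi(a)=\chi(m)=\chi(k)=-1$ if $\chi$ is nontrivial.

\begin{prop}\label{real}
Suppose that every point of $\T$ fixed by $k$ is fixed by $\Gamma$. Then $\chi$ is trivial and $p/q<9$. If $\Lambda$ is a foliation, it is $\Real$-covered.
\end{prop}

\begin{proof}
Apply Lemma \ref{fix} to $k$ and a leaf $\eta$. All points of $[\eta,k\eta]$ are inner, so $k$ fixes none of them, by Lemma \ref{global}. Thus we get points $\xi^\pm$ as in Lemma \ref{fix}(i). They are fixed by $\Gamma$, so $\Gamma$ acts on the chain $\HH=\HH(\xi^-,\xi^+)$ preserving its order, and $k$ acts nontrivially. Hence $\Gamma$ has a nontrivial left-orderable quotient. Since $M$ is irreducible, $\Gamma$ is left-orderable \cite[Theorem 1.1]{BRW}. So $p/q<9$ by \cite[Theorem 2]{Ni}.

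If $\HH$ had sign changes, they would form a $\Gamma$-invariant set ordered like $\Z$ and translated by $k$. This is impossible because $H_1(M)$ is finite. So $\HH$ has constant sign, and $\chi$ is trivial.

Let $\Lambda$ be a foliation, and let $\Lambda_0$ be the union of the leaves bounding members of $\HH$. Any two of these leaves are joined by a transversal (Lemma \ref{sigma}), which lies in $\Lambda_0$. None of them is first or last, so $\Lambda_0$ is open. A leaf outside $\Lambda_0$ has a side missing both $\xi^\pm$. By Lemma \ref{global}, it lies in the interior of a half-space missing both, and this interior is disjoint from $\Lambda_0$. So $\Lambda_0$ is also closed, and equals $\tM$. Thus any two leaves are joined by a transversal, and the leaf space is $\Real$.
\end{proof}

\section{No straight corner}\label{sec:spun}

In this section and the next, we suppose that some point $\xi$ is fixed by $k$ but not by $\Gamma$. Apply Lemma \ref{fix} to $a$ and $\xi$. In case (i) put $o=w$, and in case (ii) let $o$ be the fixed point given there.

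Let $\xi'$ be the last point of $[\xi,o]$ fixed by $k$. It exists because a supremum of fixed points is fixed. It lies in $[\xi,a\xi]$, so $\Gamma$ does not fix it, by Lemma \ref{global}. Replacing $\xi$ by $\xi'$ changes neither the case nor $o$. In case (i) this is because $a^{\pm1}\xi'\in[a^{\pm1}o,a^{\pm1}\xi]\subset[o,a^{\pm1}\xi]$. In case (ii) it is because $\xi'$ and $\xi$ lie in the same direction at $o$. So we may assume that
\begin{equation}\label{min}
k\text{ fixes no point of }(\xi,o].
\end{equation}

We use $\xi$ as base point. Define $f:G/P\to\T$ by $f(gP)=g\xi$, and put $\xi_i=a^i\xi$. We have $\xi_1\ne\xi$. Hence $\xi_2\ne\xi$ by \eqref{R3}, and $\xi_3\ne\xi$ by \eqref{R2}. So the ends of each edge of $X$ have distinct images.

For $c_j=(u,u')$ put $e_j=f(u)\wedge f(u')$. Medians are equivariant, so Table \ref{t1} gives
\begin{equation}\label{couple}
\begin{gathered}
e_2=ae_1,\quad e_3=a^{-1}e_1,\quad e_5=a^{-1}e_4,\quad e_6=a^2e_4,\\
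e_8=ae_7,\quad e_9=a^{-2}e_7,\quad e_{11}=\psi e_{10},\quad e_{10}=a^3e_{12},\quad e_{15}=a^2e_{13}.
\end{gathered}
\end{equation}
Call $c_j$ \emph{straight} if $e_j=\xi$. Each row of Table \ref{t1} contains at most one straight corner.

\begin{prop}\label{spun}
Some corner is straight.
\end{prop}

Suppose for the rest of this section that none is. The link of $v_0$ is connected, so $f$ sends all its vertices into one direction $D$ at $\xi$. Then $kD=D$, and $D$ contains $o$ and all the $e_j$.

\begin{lem}\label{axis}
There is a $k$-invariant open segment $\ell=(\xi,\omega)\subset D$ on which $k$ acts as a translation. If $\xi<\eta\le o$ and $\eta$ is comparable with $k^j\eta$ for some $j\ne0$, then $\eta\in\ell$. In particular, neither $m$ nor $d$ fixes a point of $(\xi,o]$.
\end{lem}

\begin{proof}
Let $\eta_0=o\wedge k^{-1}o$. Both $\eta_0$ and $k\eta_0$ lie in $(\xi,o]$, so they are comparable, and they are distinct by \eqref{min}. Hence the sequence $(k^j\eta_0)_{j\in\Z}$ is strictly monotone. Its infimum and its supremum $\omega$ are fixed by $k$. By \eqref{min}, the infimum is $\xi$ and $\omega\not\le o$. Thus the translates of $[\eta_0,k\eta_0)$ partition $\ell=(\xi,\omega)$.

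Given $\eta$, change the sign of $j$ if necessary so that $\eta\le k^j\eta$. The point $\eta'=\eta\wedge\omega$ lies in $\ell$, and $\eta'<k^j\eta'\le k^j\eta$. So $\eta$ is comparable with $k^j\eta'$. The definition of $\eta'$ excludes $k^j\eta'\le\eta$. Hence $\eta<k^j\eta'$, and $\eta\in\ell$.
\end{proof}

Let $\nu$ be the number of switches of $\ell$ modulo $k$, and put $s(k^j)=|j|\nu$. For $\eta\in\ell$, let $\iota(\eta)$ be 1 if $\eta$ is a switch of $\ell$ and 0 otherwise. For a nontrivial power $t$ of $k$ we have
\begin{equation}\label{count}
s(t)=\sigma(\eta,t\eta)+\iota(\eta),\qquad (-1)^{s(t)}=\chi(t).
\end{equation}
So $\sigma(\eta,t\eta)$ and $\chi(t)$ together determine $s(t)$. Moreover,
\begin{equation}\label{pos}
\nu>0\text{ if some $g\in\Gamma$ sends an upward direction along $\ell$ to a downward one.}
\end{equation}
Indeed, if $\nu=0$, then $\chi$ is trivial, all upward directions have one sign, and all downward directions have the other.

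\begin{proof}[Proof of Proposition \ref{spun}]
By \eqref{nest}, at most one pairing of a tetrahedron is realized by a half-space containing the images of exactly two of its vertices. The tetrahedron has \emph{type $j$} if no pairing other than the $j$-th is realized. It is \emph{degenerate}, and has all three types, if none is realized. For type $j$, in each of its rows of Table \ref{t2} the $j$-th median is greater than or equal to the other two, which are equal. Explicitly:
\[
\begin{array}{ll}
A1:& e_6=e_8\le e_1;\quad e_5=e_9\le e_1;\quad e_1=e_2=e_3\le e_4,e_7\\
A2:& e_2=e_6=e_7\le e_1,e_8;\quad e_3=e_4=e_9\le e_1,e_5\\
A3:& e_1=e_4=e_7\le e_2=e_8\le e_6;\quad e_1\le e_3=e_5\le e_9\\[3pt]
B1:& e_{14}=e_{16}\le e_{11};\quad e_{13}=e_{17}\le e_4;\quad e_5=e_{12}\le e_{18};\quad e_6=e_{10}\le e_{15}\\
B2:& e_{11}=e_{16}\le e_{14};\quad e_4=e_{13}\le e_{17};\quad e_{12}=e_{18}\le e_5;\quad e_6=e_{15}\le e_{10}\\
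B3:& e_{11}=e_{14}\le e_{16};\quad e_4=e_{17}\le e_{13};\quad e_5=e_{18}\le e_{12};\quad e_{10}=e_{15}\le e_6\\[3pt]
C1:& e_8=e_{11}\le e_{17};\ \ e_{13}=me_{18}\le me_7;\ \ e_{16}=me_{15}\le mde_{12};\ \ e_{10}=de_9\le e_{14}\\
C2:& e_{11}=e_{17}\le e_8;\ \ e_{13}=me_7\le me_{18};\ \ e_{16}=mde_{12}\le me_{15};\ \ e_{14}=de_9\le e_{10}\\
C3:& e_8=e_{17}\le e_{11};\ \ me_7=me_{18}\le e_{13};\ \ mde_{12}=me_{15}\le e_{16};\ \ e_{10}=e_{14}\le de_9.
\end{array}
\]
The inequalities in a line are all equalities if the tetrahedron is degenerate, and are all strict otherwise.

In case (i) of Lemma \ref{fix} we have $o=e_1\le e_2$, so $A1$ or $A3$ holds. In case (ii) we have $e_2,e_3<o<e_1$, so $A2$ holds strictly. We reserve the name $A2$ for case (ii).

If $B$ and $C$ are both degenerate, then $e_4=e_{17}=e_8=e_{11}=e_{14}=e_{10}=e_6$. This makes $A$ degenerate. Then $o=e_4=e_{13}=me_7=mo$, contrary to Lemma \ref{axis}. So one of $B,C$ is nondegenerate. By the symmetry, there are six cases.

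\smallskip
(1) \emph{$B1$ and $C1$.} Here $e_6=e_{10}\le e_{14}\le e_{11}=e_8\le e_{17}\le e_4$, and one of the first two inequalities is strict. Also $de_9=e_{10}\le e_{15}\le de_{12}\le de_{18}\le de_7$. Now $e_6<e_8$ forces $A2$. Then $e_7=e_6<e_4=e_9\le e_7$, a contradiction.

\smallskip
(2) \emph{$B2$ and $C2$.} Here $me_7=e_{13}\le e_{17}=e_{11}=e_{16}\le me_{15}=me_6$, with a strict inequality. So $e_7<e_6$, which forces $A3$. Then $o=e_4=e_{13}=me_7=mo$, a contradiction.

\smallskip
(3) \emph{$B3$ and $C3$.} Here $e_4=e_{17}=e_8\le e_{11}=e_{14}=e_{10}\le e_6$, with a strict inequality. But $e_8<e_6$ forces $A3$ to hold strictly, and then $e_4<e_8$.

\smallskip
(4) \emph{$B1$ and $C2$.} From $mde_5=mde_{12}=e_{16}=e_{14}=de_9$ we get $me_5=e_9$. Also
\[
de_9=e_{14}\le e_{11}=e_{17}=e_{13}=me_7\le e_4.
\]
Under $A1$, $m$ fixes $e_5=e_9\le o$, which is impossible. Under $A3$ we have $de_9\le mo\le o$. Then $o,e_9\in\ell$ and $m$ moves $\ell$ downward. So $e_5=m^{-1}e_9>e_9$, contrary to $A3$.

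Thus $A2$ holds. Put $w_i=a^ie_1$. By \eqref{couple}, $e_4=e_9=w_{-1}$, $e_5=w_{-2}$ and $e_7=w_1$. We have $mw_{-2}=w_{-1}<w_{-2}$ and $mw_1\le w_{-1}<o$. So $w_{-1},w_{-2},w_1\in\ell$. Applying \eqref{R3} to $w_{-1}$ gives $a^2d^{-1}mw_1=w_{-2}$, that is, $d^{-1}mw_1=w_{-4}$.

The element $a$ fixes $o$ and exchanges two directions there. One contains the $w_i$ with $i$ odd, and the other those with $i$ even. Hence $o\in\ell$, and $\nu>0$ by \eqref{pos}. Also $\sigma(w_{-2},w_{-1})=\sigma(w_1,w_{-4})$ by \eqref{add}. Since $\chi(d)=1$, \eqref{count} gives $s(m)=s(d^{-1}m)$, or $q=|q+n|$. So $n=-2q$ and $p/q=16$, which is excluded.

\smallskip
(5) \emph{$B1$ and $C3$.} Here
\[
e_8=e_{17}=e_{13}\le e_4,\qquad e_5\le e_{18}=e_7,\qquad e_6\le e_{15}=de_{12}=de_5,
\]
and all three inequalities come from $B$. Under $A2$ we would have $e_4<e_5\le e_7<e_8\le e_4$. If $A3$ held strictly, we would have $e_4<e_8$. If $A$ were degenerate, then $e_8=e_4$, so $B$ would be degenerate and $d$ would fix $o=e_5=e_6$.

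Thus $A1$ holds strictly, and $ao=e_2=o$. Put $u=e_7$. By \eqref{couple}, $au=e_8$ and $a^{-2}u=e_5$ lie below $o$, while $o<u$. Also $da^{-2}u=e_{15}=a^2e_{13}=a^3u$. Applying \eqref{R1} to $a^{-2}u$ gives $a^2mu=du$. Applying \eqref{R3} to $mu$ then gives $du=m^{-1}au$. So $mdu=au<o<u$, and these three points lie on $\ell$. Hence $\nu>0$ by \eqref{pos}.

At $o$, the element $a^3$ fixes the direction of $a^{-2}u$, and so also that of $u$. The element $da^{-2}$ sends $u,du$ to $a^3u,au$. With \eqref{add} we get
\[
\sigma(u,du)=\sigma(a^3u,au)=\sigma(u,au)=\sigma(u,mdu).
\]
Since $a^3$ fixes a direction, $\chi$ is trivial. Therefore $s(d)=s(md)$, or $|n|=|q-n|$. So $p/q=37/2$, which is excluded.

\smallskip
(6) \emph{$B2$ and $C3$.} Here $e_4\le e_{17}=e_8$, $e_{12}=e_{18}=e_7$ and $e_6=e_{15}=de_7$. The first relation prevents $A1$ from holding strictly. If $A2$ holds or $A$ is degenerate, then $d$ fixes $e_6=e_7\le o$, which is impossible.

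Thus $A3$ holds strictly. Put $w_i=a^io$. By \eqref{couple},
\[
w_0=e_7<w_1=e_8<w_2=e_6=dw_0,
\]
so these points lie on $\ell$. By \eqref{R1}, $da^{-2}m^{-1}w_0=a^3d^{-1}a^2w_0=w_3$. Since $e_{10}=a^3e_{12}=w_3$, we get $e_{11}=\psi w_3=am^{-1}w_0$. Now $w_1=e_8\le e_{11}\le e_{14}=e_{10}=w_3$, so $m^{-1}w_0\in[w_0,w_2]$.

The element $a^{-1}da^{-2}$ sends $m^{-1}w_0,w_2$ to $w_2,w_1$. So $m^{-1}w_0$ lies strictly between $w_0$ and $dw_0$, which means $0<q<n$. Also $\nu>0$ by \eqref{pos}. With $\sigma_0=\sigma(w_0,w_1)$, formulas \eqref{add} and \eqref{count} give
\[
s(md)=\sigma_0+\iota(w_0),\qquad s(d)=2\sigma_0+\iota(w_0)+\iota(w_1).
\]
The number $s(d)-2s(md)=\iota(w_1)-\iota(w_0)$ is even, so it is zero. Hence $n=2(n-q)$ and $p/q=20$, which is excluded.
\end{proof}

\section{Straight corners}\label{sec:straight}

By Proposition \ref{spun}, $\xi$ is inner. Let $\epsilon_i$ be the sign of the direction of $\xi_i$ at $\xi$. For $t\in P$, the direction of $t\xi_i$ has sign $\chi(t)\epsilon_i$. Call a corner \emph{mixed} if its two directions have different signs. A mixed corner is straight, so each row of Table \ref{t1} contains at most one.

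\begin{prop}\label{twisted}
$\chi$ is nontrivial.
\end{prop}

\begin{proof}
Suppose $\chi$ is trivial. The corners $c_2,c_1,c_3$ compare consecutive terms of $\epsilon_2,\epsilon_1,\epsilon_{-1},\epsilon_{-2}$. If $c_2$ is mixed, then so are both $c_{16}$ and $c_{17}$. If $c_3$ is mixed, then so are both $c_{16}$ and $c_{18}$. If $c_1$ is mixed, then $\epsilon_1\ne\epsilon_{-2}$ and $c_7,c_{13}$ are mixed; so $c_8,c_{14}$ are not, and $\epsilon_1=\epsilon_3=\epsilon_{-2}$. All three cases are impossible, so the four signs agree. The corners $c_{10},c_{11},c_{12}$ compare this common sign, $\epsilon_3$ and $\epsilon_{-3}$ in pairs. Hence all six signs agree.

Give an edge of class $i$ the length $\lambda_i=\sigma(\xi,\xi_i)+1>0$. By \eqref{add}, the side opposite a straight corner is as long as the other two together. So its class differs from both of theirs, and $c_2,c_3,c_{11},c_{14},c_{15},c_{17}$ are not straight. Let $D$ be the direction of $\xi_2$. From $c_2,c_{17},c_{11}$ we get $\xi_1\in D$, $mD=D$ and $\xi_3\in D$. From $c_{14},c_3,c_{15}$ we get $\xi_{-2},\xi_{-1},\xi_{-3}\in d^{-1}D$.

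Some corner is straight, so $d^{-1}D\ne D$. Then $c_1,c_7,c_{13}$ are straight. This gives $\lambda_2=2\lambda_1$ and $\lambda_1+\lambda_2=\lambda_3=2\lambda_2$, a contradiction.
\end{proof}

So $\Lambda$ is a foliation and $\chi(m)=\chi(k)=-1$.

\begin{lem}\label{pattern}
Up to the symmetry, the straight corners are $c_2,c_6,c_7,c_{12},c_{15},c_{18}$. Moreover $\sigma(\xi,\xi_i)=0$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Exactly one of $c_2,c_{17}$ is mixed, and exactly one of $c_3,c_{18}$. So $c_2,c_{18}$ are mixed or $c_3,c_{17}$ are, and by the symmetry we assume the former. Then $\epsilon_1=\epsilon_{-1}=\epsilon_{-2}=-\epsilon_2$. So $c_7$ is mixed and $c_8,c_9$ are not, which gives $\epsilon_3=\epsilon_{-3}=\epsilon_1$. The six listed corners are therefore mixed, and there is one in each row.

Put $\sigma_i=\sigma(\xi,\xi_i)$. By \eqref{add}, the corners $c_2,c_{18},c_7$ show that each of $\sigma_1,\sigma_2,\sigma_3$ equals $\sigma_1+\sigma_2$. So all three vanish.
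\end{proof}

\begin{lem}\label{leaf}
The point $\xi$ is a leaf $L$.
\end{lem}

\begin{proof}
If both open sides of a leaf miss $\xi$, then that leaf is $\xi$. Suppose there is no such leaf. Then the closure of a half-space missing $\xi$ also misses $\xi$, and the sets $U_D$ at $\xi$ partition $\tM$. If $D$ has a largest half-space, then $U_D$ is a closed half-space. Otherwise $U_D$ is open. Define $\theta:\tM\to\{\pm1\}$ on $U_D$ to be the sign of $D$ if $U_D$ is open, and the opposite sign if $U_D$ is closed.

We claim that $\theta$ is locally constant. It suffices to consider a frontier point $u$ of a closed $U_D$. Take a short transversal leaving $U_D$ at $u$. Let $H_t$, $t>0$, be the closed sides facing away from $u$ of the leaves it crosses. The complement of $H_t$ properly contains $U_D$, so it contains $\xi$. Thus the $H_t$ belong to one direction $D'\ne D$. A half-space disjoint from $U_D$ and containing every $H_t$ has $u$ in its frontier. So it equals $\tM\setminus U_D$, which contains $\xi$. Hence the $H_t$ are cofinal among the half-spaces belonging to $D'$. So $U_{D'}$ is open, and $D',D$ have opposite signs. This proves the claim.

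Since $\tM$ is connected, $\theta$ is constant. But $\theta\circ k=-\theta$.
\end{proof}

The element $k$ has infinite order and preserves $L$. It preserves the orientation of $\tM$ and reverses the transverse orientation. So $L/\langle k\rangle$ is a properly embedded open M\"obius band in $V=\tM/\langle k\rangle$. The filling solid torus lifts to a solid torus $N\subset V$, and this inclusion is a homotopy equivalence. By excision,
\begin{equation}\label{H1}
H_1(V\setminus\operatorname{int}N)\cong H_1(\partial N)=P.
\end{equation}
We will show that the end of the M\"obius band represents $\pm d$ in this group.

\begin{prop}\label{two}
$|n|=2$.
\end{prop}

\begin{proof}
\emph{Step 1: subdivisions.} By Lemma \ref{pattern}, every triangle of $X$ has a \emph{middle} vertex, whose image under $f$ lies between the images of the other two. Call the opposite side \emph{long}. By the tables, the vertices of $A,B,C$ map into segments in the orders
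\[
(v_2,v_0,v_1,v_3),\qquad (v_0,y,v_3,z),\qquad (v_0,v_1,y,v_3).
\]
The edges joining the extreme vertices have classes $1,2,3$. By Table \ref{t1}, each edge is the long side of exactly two triangles. So these are two faces of the tetrahedron whose extreme vertices that edge joins.

In an edge path, one may replace the long side of a triangle by the other two sides. A \emph{subdivision} is the result of finitely many such moves. The two possible moves on an edge lead, after one more move each, to the same path through the four vertices of a tetrahedron. Moves on different edges commute. So, by induction on the number of moves, any two subdivisions of an edge have a common subdivision. Note that $f$ is strictly monotone on the vertices of a subdivision of an edge.

Let $\mathcal E$ be the set of edges having a subdivision in which $v_0$ is an interior vertex. It is $P$-invariant. Let $G'\subset G$ be the preimage of $\langle k\rangle$. Suppose that $g\in G'$ and that an edge lies in $\mathcal E\cap g\mathcal E$. Then some subdivision of it passes through both $v_0$ and $gv_0$. Both map to $\xi$, so they coincide. Thus
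\begin{equation}\label{disjoint}
\mathcal E\cap g\mathcal E=\emptyset\qquad\text{for }g\in G'\setminus P.
\end{equation}

\emph{Step 2: a surface.} Suppose that a tetrahedron, with vertices $u_1,u_2,u_3,u_4$ in order, has an edge in $\mathcal E$. Then $u_1u_4\in\mathcal E$, so by Step 1 some subdivision of the path $u_1u_2u_3u_4$ passes through $v_0$. Either exactly one edge of this path lies in $\mathcal E$, or $v_0$ is $u_2$ or $u_3$. The edges $u_iu_j$ in $\mathcal E$ are those that span this edge or pass over this vertex.

In the truncated tetrahedron, place a disk meeting these edges at their midpoints and meeting no other edge of $X$. In the first case it is a normal triangle or quadrilateral. In the second case it has one side on the boundary plane at $v_0$. These disks match along faces and can be chosen $P$-equivariantly. They form a surface $Z$ in the universal cover $\widetilde E_K$. By \eqref{disjoint}, $\Sigma=Z/P$ embeds in $\widetilde E_K/G'\subset V\setminus\operatorname{int}N$, with at most one disk in each tetrahedron. So $\Sigma$ is properly embedded, and $\partial\Sigma\subset\partial N$.

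Give the edge $m^jd^h[v_0,v_i]$ at $v_0$ the \emph{level} $j$ if $i\ne2$, and $j-1$ if $i=2$. By Table \ref{t1}, the two edges of a corner have different levels exactly when the corner is straight. So when $v_0$ first appears in a subdivision of an edge $e\in\mathcal E$, the two edges at $v_0$ have different levels, and later moves do not change these levels. Orient $e$ from the lower level to the higher. By the existence of common subdivisions, this is well defined and gives a $P$-invariant transverse orientation of $Z$.

Thus $\Sigma$ is oriented. Its boundary separates consecutive levels, so it is dual to the homomorphism $P\to\Z$ with $m\mapsto1$ and $d\mapsto0$. Hence $[\partial\Sigma]=\pm d$.

\emph{Step 3: pushing into the leaf.} Lift a Riemannian metric from $M$. By Lemmas \ref{sigma} and \ref{pattern}, there are transversals $\tau_i$ from $L$ to $a^iL$ for $i=1,2,3$. For $e=g[v_0,v_i]$ put $\tau_e=g\tau_i$. If $e\in\mathcal E$, then $L$ separates the ends of $\tau_e$ and meets $\tau_e$ in one point $\Psi(e)$. This point is a bounded distance from the image in $\tM$ of the midpoint of $e$.

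If $e,e'\in\mathcal E$ are sides of one triangle, then $\Psi(e)$ and $\Psi(e')$ are joined in $L$ by a path of bounded diameter. Indeed, there are finitely many pairs $(\tau_e,\tau_{e'})$ up to translation. For each pair, the leaves meeting both transversals form a compact interval, and a path joining the transversals in one of these leaves can be pushed into all nearby ones.

Choose these paths $P$-equivariantly. Let $\Sigma^1$ be the graph formed by the sides of disks of $\Sigma$ that do not touch $\partial\Sigma$. We obtain a map $\Psi:\Sigma^1\to L/\langle k\rangle$. Loops of bounded diameter in $\tM$ bound disks of bounded diameter. So for some $R$, the map $\Psi$ is homotopic in $V$ to the inclusion by a homotopy whose tracks have diameter at most $R$.

\emph{Step 4: homology.} Choose a compact M\"obius band $Q\subset L/\langle k\rangle$ which contains $N\cap(L/\langle k\rangle)$ and whose complement is an open annulus. Let $\delta\in P$ be the class of the core of this annulus under \eqref{H1}. Its image in $H_1(V)=\langle k\rangle$ is $k^{\pm2}$.

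Let $\Sigma_0$ be the sum of the finitely many oriented disks of $\Sigma$ that come within distance $R$ of $N\cup Q$. Then $\partial\Sigma_0=\partial\Sigma-\gamma$, where $\gamma$ is a cycle in $\Sigma^1$ at distance greater than $R$ from $N\cup Q$. So $\Psi(\gamma)$ lies in the annulus, and it is homologous to $\partial\Sigma$ in $V\setminus\operatorname{int}N$. Hence $d$ is a multiple of $\delta$. Since $d$ is primitive, $d=\pm\delta$. The image of $d$ in $H_1(V)$ is $k^{-n}$, so $|n|=2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{rigid} and \ref{lam}]
Let $p/q\notin\{0,16,37/2,20\}$. Then $\E(p/q)$ is irreducible, so its Reebless foliations are essential laminations. Let $\Lambda$ be a Reebless foliation or a transversely oriented essential lamination. If the hypothesis of Proposition \ref{real} holds, then $\Lambda$ is transversely orientable, $p/q<9$, and $\Lambda$ is $\Real$-covered if it is a foliation. Otherwise, by Propositions \ref{twisted} and \ref{two}, $\Lambda$ is a foliation that is not transversely orientable, and $|p-18q|=2$.

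This proves Theorem \ref{rigid}. The four excluded slopes appear in the lists of both Theorem \ref{main} and Theorem \ref{lam}, so it also proves the necessity in these theorems. Their sufficiency was shown in the Introduction.
\end{proof}

\end{document}
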